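# Exact and nearly time-optimal generation of three-dimensional entanglement between two spatially separated atoms

Claude

*Autonomous unpublished manuscript*

## Abstract

Fast schemes for entangling two three-dimensional atomic systems in fiber-connected cavities usually rely on the quantum Zeno approximation. We remove this approximation and determine how fast the task can be done. When the atom-cavity and cavity-fiber couplings both equal $g$, one constant laser and one closed-form pulse, both weaker than $g$, give unit fidelity at time $4.97/g$. The invariant-based shortcut for the same Hamiltonian gives fidelity $0.996$ at time $90/g$. We prove that the minimum time over all laser pulses lies between $2.84/g$ and $\pi/g$. For weak lasers, and for strong cavity-fiber coupling, we obtain the asymptotic minimum time with its exact constant. We also bound the effect of spontaneous emission and photon leakage. All results are analytic.

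## I. Introduction

Entanglement between distant particles is the resource behind entanglement-based cryptography and teleportation [1,2]. States of dimension higher than two are especially useful, since they violate local realism more strongly and let key distribution tolerate more noise [3,4].

Much work has addressed three-dimensional entanglement of two atoms. Ye *et al.* gave a deterministic scheme for separate cavities in 2008 [5], Li and Huang used quantum Zeno dynamics (QZD) in 2011 [6], and Liang *et al.* combined QZD with adiabatic passage in 2015 [7]. Shortcuts to adiabaticity followed. Lin *et al.* gave a two-step scheme in 2016, with a different level structure and a transfer step lasting $15/g$ [8]. In the same year He *et al.* applied transitionless driving [9], and Wu *et al.* gave a one-step invariant-based scheme with fidelity $0.996$ at time $90/g$ [10]. Yang *et al.* used superadiabatic pulses lasting $70/g$ in 2017 [11], and Gogyan *et al.* used two-photon exchange in 2021 [12]. The pulses of Refs. [8,10,11] are designed for an effective three-level Hamiltonian. They are therefore approximate and must be weak, and they do not show what the full system can achieve.

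Related control problems are better understood. Boscain *et al.* solved the minimum-time problem for three levels with bounded couplings [13], and Yuan *et al.* treated Ising chains with strong local controls [14]. Numerical time certificates for boundary-controlled chains [15] and exact transfer protocols for multimode channels [16] appeared in 2026. The present system is a seven-state chain in which four consecutive couplings cannot be controlled.

In this paper we keep the Hamiltonian, initial state and target of Ref. [10]. Let $v$ be the cavity-fiber coupling. Let $T_*(v,\Omega)$ be the infimum of the times in which the target is reached exactly with Rabi frequencies of modulus at most $\Omega$. We give closed-form exact pulses for every $v\ge g$, and prove

$$
2.84\le g\,T_*(g,\infty)\le\pi, \tag{1}
$$

$$
\lim_{\Omega/g\to0}\Omega\,T_*(g,\Omega)=\frac{5\pi}{6}\sqrt{\frac53}\approx3.38, \tag{2}
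$$

$$
\lim_{v/g\to\infty}g\,T_*(v,\infty)=\sqrt{\frac23}\left[\arccos\frac{1-\sqrt3}{4}+\arccos\frac{3\sqrt3-1}{8}\right]\approx2.26. \tag{3}
$$

The lower bounds allow arbitrary pulse shapes, phases and laser detunings. To our knowledge, neither exact pulses nor such limits have been given for this system.

Section II presents two tools. Section III describes the model and constructs the exact pulses. Section IV proves the speed limits and discusses decoherence, and Section V concludes.

## II. A brief review of linear steering and a bound on population flow

### A. Linear steering

Consider $\dot z=Mz+\mathbf b\,u(t)$ with $M$ real and antisymmetric. Put $\chi(t)=\sin^2(\pi t/T)$ and

$$
W=\int_0^T\chi(t)\,e^{M(T-t)}\mathbf b\mathbf b^{\mathsf T}e^{-M(T-t)}dt .
$$

For a chain with nonzero couplings driven at one end, Kalman's rank condition gives $W>0$ [17]. The additional input

$$
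\delta u(t)=\chi(t)\,\mathbf b^{\mathsf T}e^{-M(T-t)}W^{-1}\xi \tag{4}
$$

shifts $z(T)$ by $\xi$. It is smooth, vanishes at both ends, and obeys $|\delta u|\le|\mathbf b|\,\|W^{-1}\|\,|\xi|$.

### B. Population flow along a chain

Let $p_0,\dots,p_N\ge0$, with $N\ge2$, be Lipschitz populations with sum one and $p_0(0)=1$. Suppose that the tails $P_k=\sum_{j>k}p_j$ satisfy

$$
|\dot P_k|\le2J_k\sqrt{p_kp_{k+1}},\qquad J_k>0,\quad 0\le k<N. \tag{5}
$$

Then $\frac{d}{dt}\sqrt{P_k}\le J_k\sqrt{P_{k-1}}$, where $P_{-1}=1$, so

$$
\sqrt{P_k(t)}\le J_0\cdots J_k\,t^{k+1}/(k+1)!. \tag{6}
$$

We need a sharper bound at a given time $t_*$. Let $x$ solve

$$
\dot x_k=J_{k-1}x_{k-1}-J_kx_{k+1},\qquad x(0)=(1,0,\dots,0), \tag{7}
$$

with $J_{-1}=J_N=0$, and with $J_0$ replaced by zero after the first zero $t_0$ of $x_0$. If there is no zero before $t_*$, put $t_0=t_*$. Let $y$ solve the same equations with $y(t_*)=(0,\dots,0,1)$, and define $m_k=x_ky_{k+1}-x_{k+1}y_k$.

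**Lemma 1.** (a) Suppose that on $(0,t_*]$ we have $x_k>0$ for $1\le k\le N$ and $m_k\ge0$ for $1\le k<N$. Then $p_N(t_*)\le x_N(t_*)^2$.

(b) These hypotheses hold if $J_kt_*<\pi/2$ for all $k\ge1$.

The proof uses a monotone quantity, in the spirit of Krotov's sufficient conditions [18].

*Proof.* (a) For $0<t<t_0$, Eq. (7) gives

$$
\dot m_0=-J_1(x_2m_0+x_0m_1)/x_1,\qquad m_0(t_0)=0. \tag{8}
$$

Integrating backward shows that $m_1\ge0$ implies $m_0\ge0$. Thus $\lambda_k=y_k/x_k$ is nondecreasing in $k$. For $t>t_0$ set $\lambda_0=\lambda_1$, which is continuous at $t_0$ by l'Hôpital's rule.

Let $V=\sum_k\lambda_kp_k$. Before $t_0$,

$$
\dot V=\sum_{k<N}(\lambda_{k+1}-\lambda_k)\left[\dot P_k-J_k\left(\frac{x_{k+1}}{x_k}p_k+\frac{x_k}{x_{k+1}}p_{k+1}\right)\right]\le0
$$

by Eq. (5) and the arithmetic-geometric mean inequality. After $t_0$, the $k=0$ term is replaced by $\dot\lambda_1p_0=-J_1(\lambda_2-\lambda_1)(x_2/x_1)p_0\le0$.

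Near $t=0$ we have $\lambda_k=O(t^{-k})$ and $p_k=O(t^{2k})$, so $V(0^+)=y_0(0)$. Conservation of $x\cdot y$ gives $y_0(0)=x_N(t_*)$. Since $V(t_*)=p_N(t_*)/x_N(t_*)$, the claim follows.

(b) The functions $x_1,\dots,x_N$ are positive for small $t>0$. While they stay positive, the ratio $r=x_{k+1}/x_k$ obeys $\dot r\le J_k(1+r^2)$ and $r(0^+)=0$. Hence

$$
x_{k+1}\le x_k\tan J_kt\qquad(k\ge1).
$$

As $x_N$ increases, none of them can reach zero by time $t_*$.

Let $(t_b,t_*)$, with $t_b\ge0$, be the maximal interval on which $y_1,\dots,y_N>0$. On it $y_0\ge0$, and the same argument run backward gives $y_k\le y_{k+1}\tan J_k(t_*-t)$. The product of the two tangents is below one. Thus $m_k\ge0$ there for $k\ge1$, and Eq. (8) gives $m_0\ge0$.

Suppose $t_b>0$. If $t_b\ge t_0$, then $\dot y_1=-J_1y_2$ gives $y_1(t_b)>0$. If $t_b<t_0$, then $\dot y_0=-J_0y_1$ gives $y_0(t_b)>0$. In both cases the ordering of the $\lambda_k$ makes $y_1,\dots,y_N$ positive at $t_b$, contradicting maximality. ∎

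## III. The physical model and exact generation of two-atom three-dimensional entanglement

### A. The model

A tripod atom and an $M$-type atom sit in two double-mode cavities joined by a short fiber [10,19]. With $\hbar=1$,

$$
\begin{aligned}
H={}&\Omega_1(t)|e_0\rangle_1\langle g_0|+\sum_{j=L,R}\Big[\Omega_2(t)|e_j\rangle_2\langle g_j|+g\,a_{1j}|e_0\rangle_1\langle g_j|\\
&+g\,a_{2j}|e_j\rangle_2\langle g_0|+v\,b_j(a_{1j}^\dagger+a_{2j}^\dagger)\Big]+{\rm H.c.}
\end{aligned}\tag{9}
$$

Here $a_{1j}$, $a_{2j}$ and $b_j$ annihilate photons of polarization $j$ in the cavities and the fiber. The Rabi frequencies are arbitrary bounded measurable complex functions, so laser detunings are included. The initial state is $|g_0g_0\rangle$, with all modes empty. The target, up to a global phase, is

$$
|\Psi_{3D}\rangle=\big(|g_0g_0\rangle-|g_Lg_L\rangle-|g_Rg_R\rangle\big)/\sqrt3,
$$

again with all modes empty.

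The evolution stays in the span of seven states. The first two are $|1\rangle=|g_0g_0\rangle$ and $|2\rangle=|e_0g_0\rangle$. The states $|3\rangle,\dots,|7\rangle$ are the normalized sums over $j$ of

$$
a_{1j}^\dagger|g_jg_0\rangle,\quad b_j^\dagger|g_jg_0\rangle,\quad a_{2j}^\dagger|g_jg_0\rangle,\quad|g_je_j\rangle,\quad|g_jg_j\rangle .
$$

For $|\psi\rangle=\sum_k(-i)^{k-1}c_k|k\rangle$, the Schrödinger equation is exactly

$$
\begin{aligned}
\dot c_1&=-\Omega_1^*c_2,&\dot c_2&=\Omega_1c_1-\sqrt2g\,c_3,\\
\dot c_3&=\sqrt2g\,c_2-vc_4,&\dot c_4&=v(c_3-c_5),&\dot c_5&=vc_4-gc_6,\\
\dot c_6&=gc_5-\Omega_2c_7,&\dot c_7&=\Omega_2^*c_6 .
\end{aligned}\tag{10}
$$

The target is $c_1=X\equiv1/\sqrt3$, $c_7=Y\equiv\sqrt{2/3}$.

We solve these equations from the far end, as is done in shaping single photons [20,21]. Choose smooth real $\Omega_2,c_6,c_7$ with $\dot c_7=\Omega_2c_6$, and set

$$
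c_5=\frac{\dot c_6+\Omega_2c_7}{g},\quad c_4=\frac{\dot c_5+gc_6}{v},\quad c_3=c_5+\frac{\dot c_4}{v},\quad c_2=\frac{\dot c_3+vc_4}{\sqrt2g}. \tag{11}
$$

If $Q\equiv\sum_{k\ge2}c_k^2<1$ throughout, define

$$
c_1=\sqrt{1-Q},\qquad\Omega_1=(\dot c_2+\sqrt2g\,c_3)/c_1. \tag{12}
$$

The last six equations in (10) hold by construction. They give $\dot Q=2\Omega_1c_1c_2$, which yields the first. It remains to find a trajectory that has the right endpoints and keeps $Q<1$.

### B. Closed-form pulses

Our trial function is suggested by the spin-rotation solution of perfect state transfer [22]. Put

$$
S=\sin\frac{gt}{\sqrt{10}},\qquad C=\cos\frac{gt}{\sqrt{10}},\qquad q=\frac{6g^2}{5v^2}.
$$

Choose $\Omega_2=\sqrt{3/5}\,g$ and $c_7=YS^6$. Equation (11) gives

$$
\begin{aligned}
c_6&=2S^5C,\qquad c_5=\sqrt{10}\,S^4C^2,\qquad c_4=4(g/v)S^3C^3,\\
c_3&=\sqrt{10}\,S^2C^2\left[qC^2+(1-q)S^2\right],\\
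c_2&=\sqrt2\,SC\left[qC^4+(1-q)S^2(4C^2-S^2)\right].
\end{aligned}\tag{13}
$$

All five amplitudes vanish at $S=0$ and at $C=0$, so the endpoints are correct.

Since $c_2$, $c_3$ and $c_4^2$ are affine in $q$, the function $1-Q$ is concave in $q$. For $v\ge g$ it therefore suffices to check $q=0$ and $q=6/5$. Expanding $1=(S^2+C^2)^6$ gives $1-Q=\sum_{j=0}^6\beta_jS^{2j}C^{12-2j}$, with

$$
\begin{aligned}
q=0:&\quad\beta=(1,\,6,\,15,\,-12,\,11,\,0,\,\tfrac13),\\
q=\tfrac65:&\quad\beta=(1,\tfrac{78}{25},\tfrac{111}{25},\tfrac{164}{25},\tfrac{131}{25},\tfrac{48}{25},\tfrac13).
\end{aligned}
$$

The first expression is positive because $15C^4-12S^2C^2+11S^4>0$. In the second, $\beta_j\ge\frac{37}{125}\binom6j$, so $1-Q\ge37/125$.

**Thus, for every $v\ge g$, the pulses**

$$
\Omega_1=\frac{g\left[qC^6+(12-7q)S^2C^4+(1-q)S^4(S^2-7C^2)\right]}{\sqrt{5(1-Q)}},\qquad\Omega_2=\sqrt{\frac35}\,g \tag{14}
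$$

**generate $|\Psi_{3D}\rangle$ exactly at $T=\pi\sqrt{10}/(2g)\approx4.97/g$.**

The lasers are then switched off, and the state is stationary. At $v=g$ the bracket in Eq. (14) is $(6C^6+18S^2C^4+7S^4C^2-S^6)/5$, whose modulus is at most $6/5$. Hence $|\Omega_1|\le\sqrt{36/37}\,g$.

The same duration works in any dimension $d$ if the atoms and the link have $d-1$ branches $j$. Then $\sqrt2g$ becomes $\sqrt{d-1}\,g$ and $Y^2=1-1/d$. Take $q=1$ and put $f_j=\binom6j^{1/2}S^jC^{6-j}$. Equation (11) gives $c_k=Yf_{k-1}$ for $k\ge3$ and $c_2=f_1/\sqrt d$, so $Q\le Y^2<1$.

### C. Strong lasers

With stronger lasers, we can keep $\Omega_2=0$ until a short final pulse. The vector $z=(c_3,\dots,c_6)$ then obeys a linear system of the kind in Sec. II A, with input $u=c_2$.

**Lemma 2.** Suppose a real piecewise smooth input $u$ steers $z$ from $0$ to $(0,0,0,Y)$ in time $T$, with $\sup(u^2+|z|^2)<1$. Then $T_*(v,\infty)\le T$.

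*Proof.* We first design the final stage. Set $c_2=0$ and $\Omega_2=\Lambda$, and solve the last five equations of (10) backward from the target for a time $\tau$. Here $Q=Y^2$ is constant. As $\Lambda\to\infty$ with $\Lambda\tau$ bounded, $(c_6,c_7)$ approaches $Y(\sin\Lambda\tau,\cos\Lambda\tau)$. So $c_7$ vanishes at some $\tau\sim\pi/(2\Lambda)$, where $z=z_\Lambda\to(0,0,0,Y)$.

Next multiply $u$ by a smooth cutoff with values in $[0,1]$ that vanishes near its endpoints and break points. If the cutoff equals one outside short intervals, $z$ changes uniformly little. Add the small correction (4) so that $z(T)=z_\Lambda$ exactly. The inequality $Q<1$ survives.

Across the two stages $c_2$ is Lipschitz and vanishes at both ends. Equation (12) then gives a bounded $\Omega_1$, and the resulting exact protocol lasts $T+O(1/\Lambda)$. ∎

Now take $c_6=Y\sin^4(gt/2)$ and $\Omega_2=c_7=0$ on $[0,\pi/g]$. With $\zeta=\cos gt$ and $\eta=g^2/v^2$, Eq. (11) gives

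$$
\begin{aligned}
c_5&=\tfrac Y2(1-\zeta)\sin gt,\qquad c_4=\tfrac{3Y}{4}\sqrt\eta\,(1-\zeta^2),\qquad c_3=c_5+\tfrac{3Y}2\eta\,\zeta\sin gt,\\
c_2&=\tfrac{Y}{4\sqrt2}\left[(1-\zeta)(5+7\zeta)+6\eta(2\zeta^2-1)\right].
\end{aligned}
$$

The endpoints are those of Lemma 2, and $Q$ is convex in $\eta$. Direct expansion gives

$$
\begin{aligned}
Q|_{\eta=1}&=(37+4\zeta-6\zeta^2-4\zeta^3+5\zeta^4)/48\le39/48,\\
Q|_{\eta=0}&=1-(1+\zeta)(5+15\zeta+39\zeta^2-35\zeta^3)/48\le1 .
\end{aligned}
$$

The first inequality uses $4\zeta(1-\zeta^2)\le2$ and $5\zeta^4\le6\zeta^2$. The second uses $35\zeta^3\le39\zeta^2$ for $\zeta\ge0$, and $5+15\zeta+39\zeta^2>0$ for $\zeta<0$. Hence $\sup Q<1$ for $0<\eta\le1$, and

$$
T_*(v,\infty)\le\pi/g\qquad\text{for all }v\ge g. \tag{15}
$$

## IV. Speed limits and discussion of feasibility

### A. Arbitrary lasers at $v=g$

Set $g=v=1$. As in Ref. [14], we group the states joined by a strong control:

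$$
A^2=|c_1|^2+|c_2|^2,\qquad B^2=|c_6|^2+|c_7|^2 .
$$

For any pulses, the populations $(A^2,|c_3|^2,|c_4|^2,|c_5|^2,B^2)$ obey Eq. (5) with $J=(\sqrt2,1,1,1)$. We bound $B$ from above starting at the initial time, and from below starting at the final time.

Two functions are needed, with Laplace transforms $1/(s^4+3s^2+1)$ and $s(s^2+2)/(s^4+3s^2+1)$:

$$
K(t)=\frac{t^3}{3!}-\frac{3t^5}{5!}+\frac{8t^7}{7!}-\cdots,\qquad
R(t)=1-\frac{t^2}{2!}+\frac{2t^4}{4!}-\frac{5t^6}{6!}+\frac{13t^8}{8!}-\frac{34t^{10}}{10!}+\cdots .
$$

Every series in this subsection alternates with decreasing terms at the arguments used, so its partial sums give rigorous bounds.

*Forward bound.* Since $1.57<\pi/2$, Lemma 1 gives $B(1.57)\le x_4(1.57)$. Let $\bar x$ solve Eq. (7) without switching off $J_0$. The Laplace transform of $\bar x_4$ is $\sqrt2/(s^5+5s^3+5s)$. At $t=1.57$,

$$
\bar x_4(t)\le\sqrt2\left(\frac{t^4}{4!}-\frac{5t^6}{6!}+\frac{20t^8}{8!}-\frac{75t^{10}}{10!}+\frac{275t^{12}}{12!}\right)<0.2344 .
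$$

Duhamel's formula gives

$$
x_4(t)-\bar x_4(t)=-\sqrt2\int_{t_0}^tK(t-\sigma)\,\bar x_0(\sigma)\,d\sigma .
$$

From $|\dot x_0|\le\sqrt{2(1-x_0^2)}$ we have $t_0\ge\pi/(2\sqrt2)>1.11$. Also $|\bar x_0(\sigma)|\le\sqrt2(\sigma-t_0)$ and $|K(\tau)|\le\tau^3/6$. The difference is therefore at most $0.46^5/60<0.0004$, and

$$
B(1.57)<0.235. \tag{16}
$$

*Backward bound.* Suppose the target is reached at time $T$, and regard all quantities as functions of $\tau=T-t$. The photon amplitudes vanish at $\tau=0$. Solving their three equations with sources $\sqrt2c_2$ and $c_6$ gives

$$
|c_5|\le k_0*B+\sqrt2\,k_1*A,\qquad k_0=\cos^2\frac{\tau}{\sqrt2},\quad k_1=\sin^2\frac\tau{\sqrt2},
$$

where $*$ denotes convolution on $[0,\tau]$. Since $dB/d\tau\ge-|c_5|$,

$$
dB/d\tau+k_0*B\ge-\sqrt2\,k_1*A .
$$

Laplace transformation shows that $R'+k_0*R=0$ and $R*k_1=K$. For $\tau\le1.27$ we have $R\ge1-\tau^2/2>0$, so we may convolve the inequality with $R$:

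$$
B\ge YR-\sqrt2\,K*A .
$$

To bound $A$, evolve the $|1\rangle$ and $|7\rangle$ components of the target separately. The first contributes at most $X$. By Eq. (6) for the reversed chain, the second contributes at most $Y\sqrt2\,\tau^4/24$. Thus $\sqrt2A\le Y(1+\tau^4/12)$. Inserting the series, for $\tau\le1.27$,

$$
\frac BY\ge1-\frac{\tau^2}2+\frac{\tau^4}{24}-\frac{\tau^6}{360}+\left(\frac{3\tau^8}{8!}-\frac{34\tau^{10}}{10!}\right). \tag{17}
$$

The last bracket is nonnegative. At $\tau=1.27$ this gives $B>0.2902\,Y>0.236$.

A protocol shorter than $2.84$ can be extended to that length by delaying its start. Then $t=1.57$ and $\tau=1.27$ are the same instant, and Eqs. (16) and (17) contradict each other. **Together with Eq. (15), this proves Eq. (1).** The time $\pi/g$ is within 11% of the optimum.

Allowing a small error gains little. If the fidelity is at least $0.996$, the final state is within distance $0.0633$ of the target, up to a phase. Backward evolution preserves this distance. At $\tau=1.19$, Eq. (17) then gives $B>0.3001-0.0633>0.235$. So even the fidelity reported in Ref. [10] requires $T>2.76/g$.

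### B. Sharp limits for weak lasers and for strong fiber coupling

Both limits lead to a three-level problem. Consider Lipschitz paths $A,B\ge0$ from $(1,0)$ to $(X,Y)$ with

$$
|\dot A|\le an,\qquad|\dot B|\le bn,\qquad n=\sqrt{1-A^2-B^2}. \tag{18}
$$

This problem is covered by the optimal synthesis of Ref. [13]. We verify the two cases needed, and then prove that they give the limits of the full system at unit fidelity.

*The three-level time.* Put $\omega=\sqrt{a^2+b^2}$ and $h=aX+bY$. The equations

$$
\dot A=-u_1an,\qquad\dot n=u_1aA-u_2bB,\qquad\dot B=u_2bn \tag{19}
$$

have the following two arcs with $u_2=1$:

- For $u_1=1$, leaving the initial point: $(A,B)=(1-a\ell,\,b\ell)$, with $\ell=a(1-\cos\omega t)/\omega^2$.
- For $u_1=-1$, at time $\tau$ before the target: $(A,B)=(X-a\ell,\,Y-b\ell)$, with $\ell=h(1-\cos\omega\tau)/\omega^2$.

They meet at the respective values $\ell_{1,2}=\frac12[Y/b\pm(1-X)/a]$. The total time is

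$$
T_3(a,b)=\frac{\varphi_1+\varphi_2}{\omega},\qquad\cos\varphi_1=1-\frac{\omega^2\ell_1}a,\qquad\cos\varphi_2=1-\frac{\omega^2\ell_2}h .
$$

| $b/a$ | $\cos\varphi_1$ | $\cos\varphi_2$ | minimum of $A$ |
|---|---|---|---|
| $\sqrt2$ | $-1/2$ | $\sqrt3/2$ | $1/2$ |
| $1/\sqrt2$ | $(1-\sqrt3)/4$ | $(3\sqrt3-1)/8$ | $(3-\sqrt3)/6$ |

To see that these times are minimal, apply Lemma 1 to $(A^2,n^2,B^2)$ with $t_*=\varphi_1/\omega$. For $b=a/\sqrt2$, part (b) applies because $bt_*=\varphi_1/\sqrt3<\pi/2$. For $b=\sqrt2a$, solving Eq. (7) gives $x_1,x_2>0$ and $m_1=(1-\cos\omega t)/3\ge0$, so part (a) applies. In both cases $B(t_*)\le b\ell_1$.

Backward from the target, let $\ell(\tau)=\int_{T-\tau}^Tn\,dt$. While $\ell\le\ell_2$, we have $A\ge X-a\ell>0$ and $B\ge Y-b\ell>0$. Therefore $d\ell/d\tau\le\sqrt{2h\ell-\omega^2\ell^2}$. It follows that $B>Y-b\ell_2=b\ell_1$ for $\tau<\varphi_2/\omega$. Delaying the start if necessary so that $T\ge t_*$, the two bounds exclude $T<T_3$.

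*Lower bounds for the full system.* Rapidly modulated lasers can resonate with bright states, so we cannot assume that the system stays in its dark subspace.

Suppose $\dot z=Mz+O(\epsilon)$ with $|z|\le1$, where $M$ is antisymmetric with simple spectrum and smallest gap $G\gg\epsilon$. Let $w_k$ be the largest weight that a normalized eigenvector has on site $k$. Take a window of length $\Delta=(G\epsilon)^{-1/2}$. On it, the forcing changes $z$ by $O(\epsilon\Delta)$, and cross terms between modes average to $O(1/(G\Delta))$. Uniformly over all pulses,

$$
\frac1\Delta\int_t^{t+\Delta}|z_k|^2dt'\le w_k|z(t)|^2+O\big(\sqrt{\epsilon/G}\big). \tag{20}
$$

We use this in two ways.

- **Weak lasers, $v=g$.** Take $\epsilon=\Omega$, $z=(c_2,\dots,c_6)$, $A=|c_1|$ and $B=|c_7|$. Then $|\dot A|\le\Omega|c_2|$ and $|\dot B|\le\Omega|c_6|$. The mode frequencies are $0$ and $\pm g\sqrt{(5\pm\sqrt5)/2}$. Every mode has weight $1/5$ on $c_2$. The weights on $c_6$ are $2/5$ for the zero mode and $(3\pm\sqrt5)/20$ for the others. Put $(a,b)=(1/\sqrt5,\sqrt{2/5})$.

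- **Strong fiber coupling.** Take $\epsilon=g$, $z=(c_3,c_4,c_5)$, and $A,B$ as in Sec. IV A. Then $|\dot A|\le\sqrt2g|c_3|$ and $|\dot B|\le g|c_5|$. The frequencies are $0$ and $\pm\sqrt2v$, and the largest weight at either end is $1/2$. Put $(a,b)=(1,1/\sqrt2)$.

In both cases $|z|=n$. Consider exact protocols with $\epsilon/G\to0$ and $\epsilon T$ bounded. As functions of $\epsilon t$, the paths $(A,B)$ are uniformly Lipschitz, so a subsequence converges uniformly. In this variable the windows shrink to zero. By Eq. (20) and the Cauchy–Schwarz inequality, the limit satisfies Eq. (18). Hence $\liminf\epsilon T_*\ge T_3(a,b)$, which gives the lower bounds in Eqs. (2) and (3).

*Exact attainment with weak lasers.* Take the two-arc path for $(a,b)=(1/\sqrt5,\sqrt{2/5})$. Reparametrize each arc smoothly, at no more than its original speed, so that it rests near both of its ends. This gives a smooth solution of Eq. (19) with $|u_i|\le1$ and $A\ge1/2$. Its duration is as close to $T_3$ as we wish.

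Evaluate this solution at $\epsilon t$, and put $\Omega_2=\epsilon u_2$, $c_7=B$ and $c_6=\sqrt{2/5}\,n$. Equations (11) and (12) give, in units $g=1$,

$$
c_3,c_5=O(\epsilon),\qquad c_4=c_6+O(\epsilon^2),\qquad c_2=c_6/\sqrt2+O(\epsilon^2),\qquad c_1=A+O(\epsilon^2),
$$

$$
\Omega_1c_1=\tfrac5{\sqrt2}\dot c_6+\sqrt2\,\Omega_2c_7+O(\epsilon^3)=\epsilon u_1A+O(\epsilon^3).
$$

Thus $Q<1$ for small $\epsilon$, and $|\Omega_1|\le\epsilon+O(\epsilon^3)$. The endpoints are exact because the path rests there. Taking $\epsilon=\Omega(1-o(1))$ respects the amplitude bound. **This proves Eq. (2).**

*Exact attainment with strong fiber coupling.* Set $g=1$. Take the two-arc path with $b=1/\sqrt2$ and $a$ slightly below one, and use the input $c_2=u=u_1aA$ with $\Omega_2=0$. For $c_\pm=(c_3\pm c_5)/\sqrt2$, Eq. (10) gives

$$
\dot c_+=u-bc_6,\qquad\dot c_6=b(c_+-c_-),\qquad\frac d{dt}(c_-+ic_4)=i\sqrt2v\,(c_-+ic_4)+u+bc_6 .
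$$

The forcing $u+bc_6$ has bounded variation uniformly in $v$. Integration by parts gives $c_-,c_4=O(1/v)$, so $(c_+,c_6)\to(n,B)$ uniformly. The endpoint error tends to zero, and $u^2+|z|^2\to1-(1-a^2)A^2$, which stays away from one.

We remove the endpoint error with Eq. (4). The four mode frequencies of $z=(c_3,\dots,c_6)$ tend to $\pm b$ and $\pm\infty$, and each mode's weight on $c_3$ tends to $1/4$. In the mode basis, $W$ therefore tends to a positive definite block-diagonal matrix. So $\|W^{-1}\|$ stays bounded and the correction tends to zero uniformly.

Lemma 2 now gives $T_*(v,\infty)\le T_3(a,b)$ for large $v$. **Letting $a\to1$ proves Eq. (3).**

### C. Feasibility

The pulses (14) are 18 times shorter than those of Ref. [10], but they are also stronger. Equation (2) gives the comparison at equal strength. The pulses of Ref. [10], with peak Rabi frequency $\Omega$, last $11.3/\Omega$. In their own weak-driving regime, the time can therefore be cut by a factor of about $3.35$ while removing the error, and asymptotically no further.

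For decoherence we use the master equation of Ref. [10]. Every photon mode decays at rate $\kappa$, and every excited level decays to each of three ground levels at rate $\gamma$. Put $\Gamma=\kappa N_{\rm ph}+3\gamma N_e$, where $N_{\rm ph}$ and $N_e$ count photons and excited atoms. Let $\psi$ be the ideal trajectory and $E=\int_0^T\langle\psi|\Gamma|\psi\rangle dt$.

Let $\phi$ evolve from the same initial state under $H-i\Gamma/2$. The jump terms are positive, so $\rho\ge|\phi\rangle\langle\phi|$. Hence the fidelity obeys $F\ge r^2$, where $r={\rm Re}\langle\psi(T)|\phi(T)\rangle$. Using $\int_0^T\langle\phi|\Gamma|\phi\rangle dt=1-\|\phi(T)\|^2\le1-r^2$, we find

$$
1-r=\tfrac12\,{\rm Re}\int_0^T\langle\psi|\Gamma|\phi\rangle dt\le\tfrac12\sqrt{E(1-r^2)} .
$$

Thus $r\ge(4-E)/(4+E)$, which implies $F\ge1-E$.

For the trajectory (13), the time averages of $S^{2j}C^{12-2j}$ for $j=1,\dots,5$ are $(21,7,5,7,21)/1024$. At $v=g$ they give

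$$
\int_0^T\langle N_{\rm ph}\rangle dt=\frac{229.6}{1024}\,T\approx\frac{1.11}g,\qquad\int_0^T\langle N_e\rangle dt=\frac{126}{1024}\,T\approx\frac{0.61}g,
$$

and therefore

$$
F\ge1-(1.114\,\kappa+1.834\,\gamma)/g. \tag{21}
$$

For $\gamma=0.001g$ and $\kappa=0.0003g$, the values quoted in Ref. [10], this guarantees $F>0.997$. The value reported there is $0.993$.

The shorter time more than compensates for the larger transient excitation. In the effective model of Ref. [10], the intermediate dark state has mean population $\frac32\sin^2\varepsilon\cos^2\varepsilon$, with $\varepsilon\approx0.153$. Over $90/g$ this gives integrated photon and atomic populations of $1.22/g$ and $1.83/g$. Both exceed the values above.

The pulses (14) do depend on $g$ and $v$, which must be calibrated. We do not claim the same tolerance to parameter errors as the slower schemes.

## V. Conclusion

Two atoms in fiber-connected cavities can be brought exactly to a maximally entangled three-dimensional state, without the Zeno approximation or any additional coupling. At $v=g$, closed-form pulses weaker than $g$ do this in time $4.97/g$. Stronger lasers reach any time above $\pi/g$, and no laser pulses succeed in less than $2.84/g$. For weak lasers and for strong fiber coupling, the minimum time is determined asymptotically with its exact constant. The precise value of $T_*(g,\infty)$ within the remaining 11% interval is open.
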